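\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsopn,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\sslash}{/\!\!/}
\newcommand{\boldpoint}[1]{\smallskip\par\noindent\textbf{#1}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\qf}{qf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

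\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{An elementary proof that Bers slices are Zariski dense}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix a closed oriented surface $S$ of genus $g \geq 2$, with character variety
$$\X_\C(S) = \Hom(\pi_1(S),\SL_2\C) \sslash \SL_2\C.$$
Simultaneous uniformization \cite{bers} assigns a quasi-Fuchsian group
to each pair of marked Riemann surfaces $(X,Y) \in \T(S) \times
\T(\overline{S})$. Lifting these groups continuously to $\SL_2\C$ gives
characters $\qf(X,Y)$, and those with a common second surface $Y$ form
the \emph{Bers slice}
$$ \B_Y = \{ \qf(X,Y) \mid X \in \T(S) \} \subset \X_\C(S). $$
Although $\B_Y$ has only half the dimension of $\X_\C(S)$, Dumas and
Kent showed that no nonzero regular function vanishes on it.

We give a short and elementary proof of their theorem:

\begin{bigthm}[Dumas--Kent, \cite{dk:dense}]
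\label{thm:main}
In every genus $g \geq 2$, and for every $Y$, the Zariski closure of
$\B_Y$ is all of $\X_\C(S)$.
\end{bigthm}

Here is the plan. By analytic continuation, the closure of $\B_Y$
contains the holonomy of the equation $u'' = t^2 \phi u$ for every
holomorphic quadratic differential $\phi$ on $Y$ and every $t$. If a loop
is transverse to the vertical foliation of $\phi$, its trace grows like
$e^{t\ell}$, where $\ell$ is the width of the loop. Poincar\'e
recurrence and the maximum principle provide $6g-6$ such loops whose
widths are local coordinates on the space of differentials, so we may
take these widths to be linearly independent over $\Q$. Distinct
monomials in the $6g-6$ traces then grow at distinct rates, and the
traces satisfy no polynomial relation.

\boldpoint{Earlier work.}
Two ideas are retained from Dumas and Kent \cite{dk:slicing,dk:dense}:
the analytic continuation, and the use of logarithmic growth rates to
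bound a dimension from below. They obtain the growth rates from
Goldman's classification of projective structures with Fuchsian holonomy
\cite{goldman:fuchsian}, Tanigawa's theorem on grafting \cite{tanigawa},
Dumas's theorem on antipodal limits \cite{dumas:antipodal}, the
Hubbard--Masur theorem \cite{hubbard-masur}, and Thurston's
compactification, and they conclude with Bergman's theorem on
logarithmic limit sets \cite{bergman}. Dumas later gave a second route
\cite[Thm.~B]{dumas:limits}, which replaces grafting by a study of
Epstein surfaces and limiting actions on $\R$-trees, and shows that the
holonomy along a ray of differentials with simple zeros converges to the
dual tree.

We follow the same rays, but we track only $6g-6$ loops, all of which
avoid the zeros. As a result, none of the theorems just listed is
needed. Apart from textbook facts about Riemann surfaces, differential
equations and flows, we quote only the irreducibility and dimension of
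$\X_\C(S)$ and the Ahlfors--Weill theorem. The sources of the individual
techniques are given in remarks along the way.

\section{Growth rates}

Set $n = 6g-6$. The affine variety $\X_\C(S)$ is irreducible of
dimension $n$ (see \cite{goldman:components,rbc}), and each $\gamma \in
\pi_1(S)$ defines a regular function $\rho \mapsto \tr\rho(\gamma)$ on
it. This gives a criterion for density.

\begin{lem}
\label{lem:criterion}
Let $\rho_\nu : \pi_1(S) \to \SL_2\C$ be a sequence of representations,
let $t_\nu \to +\infty$, and let $\gamma_1, \ldots, \gamma_n \in
\pi_1(S)$. Suppose that the limits
$$ a_j = \lim_{\nu \to \infty} \frac{1}{t_\nu} \log |\tr \rho_\nu(\gamma_j)| $$
exist in $\R$ and are linearly independent over $\Q$. Then the
characters of the $\rho_\nu$ are Zariski dense in $\X_\C(S)$.
\end{lem}

\begin{proof}
Evaluate a nonzero polynomial $P(x_1, \ldots, x_n)$ at $x_j = \tr
\rho_\nu(\gamma_j)$. The monomial $x_1^{m_1} \cdots x_n^{m_n}$ has
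modulus $\exp\bigl(t_\nu \sum m_j a_j + o(t_\nu)\bigr)$, and the sums
$\sum m_j a_j$ are distinct for distinct monomials. One term of $P$
therefore dominates the sum of the others, and the value of $P$ is
nonzero for large $\nu$. So the $n$ traces map the Zariski closure of
the sequence onto a Zariski dense subset of $\C^n$. This closure has
dimension at least $n$, and by irreducibility it is $\X_\C(S)$.
\end{proof}

\begin{remark}
The comparison of monomials is the elementary observation underlying
Bergman's theorem \cite{bergman}.
\end{remark}

\section{Quadratic differentials and holonomy}

The Fuchsian point of $\B_Y$ identifies $\pi_1(S)$ with a group $\Gamma
\subset \SL_2\R$, and $Y$ with the quotient $\H/\Gamma$ of a half-plane.
For $\gamma = \left(\begin{smallmatrix} a & b \\ c & d
\end{smallmatrix}\right) \in \Gamma$, put $J_\gamma(z) = cz+d$, so that
$\gamma' = J_\gamma^{-2}$.

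Let $Q(Y)$ be the space of holomorphic quadratic differentials on $Y$,
which we also regard as holomorphic functions on $\H$ with $\phi \circ
\gamma = J_\gamma^4 \phi$. By Riemann--Roch, this space has \emph{real}
dimension $n$ and its elements have no common zero. By Bertini's
theorem, almost every element has only simple zeros.

Given $\phi \in Q(Y)$, let $U = (u_1,u_2)^T : \H \to \C^2$ be the
solution of
\begin{equation}
\label{eqn:ode}
U'' = \phi\, U
\end{equation}
that agrees with $(z,1)^T$ to first order at a fixed base point. For
$\gamma \in \Gamma$, the function $J_\gamma \cdot (U \circ \gamma)$ is
another solution with the same Wronskian, and so
\begin{equation}
\label{eqn:holonomy}
J_\gamma \cdot (U \circ \gamma) = \rho_\phi(\gamma)\, U
\end{equation}
defines a representation $\rho_\phi : \Gamma \to \SL_2\C$. It depends
holomorphically on $\phi$, and $\rho_0$ is the inclusion. Write
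$\hol(\phi)$ for its character, and let $\W_Y = \hol(Q(Y))$.

\begin{lem}[Dumas--Kent, \cite{dk:slicing}]
\label{lem:continuation}
A regular function on $\X_\C(S)$ that vanishes on $\B_Y$ vanishes on
$\W_Y$.
\end{lem}

\begin{proof}
The map $u_1/u_2 : \H \to \CP^1$ is $\rho_\phi$-equivariant and has
Schwarzian derivative $-2\phi$. The Ahlfors--Weill theorem
\cite{ahlfors-weill} says that if $\sup\, (\im z)^2 |\phi(z)| < 1/4$,
then this map extends to a quasiconformal homeomorphism of $\CP^1$ with
$\Gamma$-invariant Beltrami coefficient. For $\phi$ in this ball,
$\rho_\phi$ is thus quasi-Fuchsian, and the image of $\H$ uniformizes
$Y$. The lift to $\SL_2\C$ is the chosen one by continuity from $\phi =
0$, so $\hol(\phi) \in \B_Y$. If a regular function $f$ vanishes on
$\B_Y$, then the entire function $f \circ \hol$ vanishes on a ball, and
hence everywhere.
\end{proof}

\section{Positive loops}

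All paths will be piecewise smooth. A path $\alpha$ is \emph{positive}
for a holomorphic $1$-form $\omega$ if $\re \omega(\dot\alpha) > 0$
everywhere, one-sided derivatives included. A loop $\alpha : [0,1] \to
Y$ is \emph{positive} for $\phi \in Q(Y)$ if it avoids the zeros of
$\phi$ and is positive for a branch of $\sqrt{\phi}$ that returns to
itself when continued along $\alpha$. Its \emph{width} is then
$$ \ell_\alpha(\phi) = \re \int_\alpha \sqrt{\phi} > 0. $$

\begin{lem}
\label{lem:growth}
If $\alpha$ is a positive loop for $\phi$ in the free homotopy class of
$\gamma \in \Gamma$, then
$$ \lim_{t \to +\infty} e^{-t \ell_\alpha(\phi)}\, |\tr \rho_{t^2\phi}(\gamma)| = 1. $$
\end{lem}

\begin{proof}
Lift $\alpha$ to a path in $\H$ from $z_0$ to $\gamma z_0$, with
parameter $s \in [0,1]$. The functions below are continued analytically
along this path, and we also view them as functions of $s$. Write the
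given branch as $\sqrt{\phi} = k^2\,dz$, and take $w = \int_{z_0} k^2\,dz$
as local coordinate. Then $\re w$ increases from $0$ to
$\ell_\alpha(\phi)$ along the path.

Let $U$ be the solution of \eqref{eqn:ode} for $t^2\phi$, and set $V =
kU$. Since $d/dz = k^2\, d/dw$, we have $U'' = k^2(kV_{ww} - k_{ww}V)$,
and the equation becomes
$$ V_{ww} = (t^2 + r)V, $$
where $r = k_{ww}/k$ does not depend on $t$. The matrix $F$ with columns
$V + V_w/t$ and $V - V_w/t$ is invertible, as the Wronskian is nonzero,
and it satisfies
$$ F_w = F \left( \diag(t,-t) + \frac{r}{t} B \right),
\qquad B = \frac12 \begin{pmatrix} 1 & -1 \\ 1 & -1 \end{pmatrix}. $$

Because $\sqrt\phi$ returns to itself, the germs at the two ends of the
path are related by $k \circ \gamma = \pm J_\gamma k$ and $w \circ \gamma
= w + w(1)$. By \eqref{eqn:holonomy} we then have $V \circ \gamma = \pm
\rho_{t^2\phi}(\gamma) V$, and likewise for $V_w$, so $F(1) = \pm
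\rho_{t^2\phi}(\gamma) F(0)$. Setting $N(s) = e^{-tw(s)} F(0)^{-1} F(s)$,
we find
$$ \tr N(1) = \pm e^{-tw(1)} \tr \rho_{t^2\phi}(\gamma). $$

It remains to show that $\tr N(1) \to 1$. We have $N(0) = I$ and $N_w =
N \left(\diag(0,-2t) + rB/t\right)$, so variation of constants gives
\begin{equation}
\label{eqn:integral}
N(s) = D(0,s) + \frac1t \int_0^s N(\sigma)\, B\, D(\sigma,s)\,
r(\sigma) \dot w(\sigma) \, d\sigma,
\end{equation}
where $D(\sigma,s) = \diag\bigl(1, e^{-2t(w(s) - w(\sigma))}\bigr)$. In
the operator norm $\|B\| = 1$, and positivity gives $\|D(\sigma,s)\| = 1$
for $\sigma \leq s$. With $C = \int_0^1 |r \dot w|\,d\sigma$ and $M =
\max_s \|N(s)\|$, it follows that $M \leq 1 + CM/t$. Thus $M \leq 2$ once
$t > 2C$, and \eqref{eqn:integral} yields $\|N(1) - D(0,1)\| \leq 2C/t$.
Finally, $\tr D(0,1) = 1 + e^{-2tw(1)} \to 1$.
\end{proof}

\begin{remark}
This is the leading term of the classical Liouville--Green, or WKB,
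approximation \cite[Ch.~6]{olver}. Its application to traces along
transverse loops is well known: see \cite{gmn}, \cite{schulz}, and
\cite[\S4]{lin-markovic}, the last of which follows Mochizuki. For
closed flat geodesics, compare \cite[Thm.~4.3]{dumas:limits}.
\end{remark}

\section{Recurrence}

We next show that positive loops are plentiful. Let $\omega$ be a
nonzero holomorphic $1$-form on a compact connected Riemann surface
$\Sigma$, and let $\Sigma^\circ$ be the complement of its zeros. Each
point of $\Sigma^\circ$ lies in a \emph{square}, by which we mean a set
$\{|x|,|y| < \epsilon\}$ compactly contained in a chart where $\omega =
dx + i\,dy$.

\begin{lem}[Calabi, \cite{calabi}]
\label{lem:paths}
For any $p,q \in \Sigma^\circ$ there is a positive path from $p$ to $q$.
\end{lem}

\begin{proof}
Since $\Sigma^\circ$ is connected and positive paths can be
concatenated, we may assume that $p$ and $q$ lie in one square $R$.
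Choose a smooth area form $\mu$ on $\Sigma$, and define a smooth vector
field $\xi$ by $\mu(\xi,\cdot) = \im\omega$. Its flow preserves $\mu$,
because $\im \omega$ is closed. In any square, $\xi$ is a positive
multiple of $\partial/\partial x$. Its orbits in $\Sigma^\circ$ are
therefore positive, and they cross $R$ from left to right in bounded
time.

By Poincar\'e recurrence, some orbit leaves $R$ at a point $a$ of the
right side and later enters $R$ at a point $b$ of the left side. Go
straight from $p$ to $a$, follow the orbit to $b$, and go straight to
$q$.
\end{proof}

\begin{lem}
\label{lem:periods}
Let $\eta$ be a holomorphic $1$-form on $\Sigma$. If $\re \int_\alpha
\eta = 0$ for every loop $\alpha$ that is positive for $\omega$, then
$\eta = 0$.
\end{lem}

\begin{proof}
Fix $p \in \Sigma^\circ$, and for $q \in \Sigma^\circ$ let $h(q)$ be the
integral of $\re\eta$ along a positive path from $p$ to $q$. Two such
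paths give the same value, since a single positive path from $q$ to $p$
closes both into positive loops.

On a square, let $h_0$ be a primitive of $\re \eta$. A nonvertical
segment in the square is positive in one of its two directions, so $h -
h_0$ takes equal values at its ends. Hence $h - h_0$ is constant, and
$dh = \re\eta$ on $\Sigma^\circ$. On a punctured disk about a zero of
$\omega$, the function $h$ also differs by a constant from a primitive
of $\re\eta$ on the full disk. It therefore extends to a harmonic
function on $\Sigma$, which is constant by the maximum principle. So
$\re\eta = 0$, and $\eta = 0$.
\end{proof}

\begin{remark}
Lemma \ref{lem:paths} is the transitivity property in Calabi's
characterization of harmonic $1$-forms. Schulz \cite[App.~A]{schulz}
constructs a positive loop by closing up a generic leaf, and Lin and
Markovi\'c \cite[\S5]{lin-markovic} construct positive loops whose widths
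distinguish two given differentials.
\end{remark}

\section{Widths}

\begin{lem}
\label{lem:widths}
Suppose that $\phi_0 \in Q(Y)$ has only simple zeros. Then there are a
neighborhood $\Omega$ of $\phi_0$ and loops $\alpha_1, \ldots, \alpha_n$,
positive for every $\phi \in \Omega$, such that $(\ell_{\alpha_1},
\ldots, \ell_{\alpha_n})$ is a diffeomorphism from $\Omega$ onto an open
subset of $\R^n$.
\end{lem}

\begin{proof}
Let $\pi : \Sigma \to Y$ be the double cover on which $\pi^*\phi_0$ is
the square of a holomorphic $1$-form $\omega$. It is branched over the
$4g-4$ zeros of $\phi_0$, and so is connected. At a ramification point
$\pi$ has the form $z = \zeta^2$, and $\pi^*dz^2 = 4\zeta^2 d\zeta^2$.
There $\omega$ vanishes to order exactly two, while $\pi^*\psi$ vanishes
to order at least two for each $\psi \in Q(Y)$. Thus $\pi^*\psi/\omega$
is a holomorphic $1$-form on all of $\Sigma$.

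Let $\beta$ be a positive loop for $\omega$, and let $\alpha = \pi \circ
\beta$. For $\phi$ near $\phi_0$, the function $\phi/\phi_0$ is uniformly
close to $1$ along $\alpha$, and so is its principal square root. It
follows that $\alpha$ is positive for $\phi$, with width
$$ \ell_\alpha(\phi) = \re \int_\beta \sqrt{\pi^*(\phi/\phi_0)}\; \omega. $$
This is a smooth function of $\phi$, whose derivative at $\phi_0$ is the
real-linear functional
$$ \psi \longmapsto \frac12 \re \int_\beta \frac{\pi^*\psi}{\omega}. $$
By Lemma \ref{lem:periods}, only $\psi = 0$ lies in the kernel of all
these functionals, so as $\beta$ varies they span the real dual of
$Q(Y)$. Choose $n$ of them that form a basis, and apply the inverse
function theorem.
\end{proof}

\begin{remark}
That the real periods of $\sqrt\phi$ are local coordinates near a
differential with simple zeros is the easiest step in the work of Hubbard
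and Masur \cite{hubbard-masur}. What matters here is that positive loops
already supply enough periods.
\end{remark}

\section{Density}

By Lemma \ref{lem:continuation}, Theorem \ref{thm:main} holds as soon as
some subset of $\W_Y$ is Zariski dense. The following result therefore
completes the proof.

\begin{thm}
\label{thm:rays}
For almost every $\phi \in Q(Y)$, and for every sequence $t_\nu \to
+\infty$, the characters $\hol(t_\nu^2 \phi)$ are Zariski dense in
$\X_\C(S)$.
\end{thm}

\begin{proof}
Take $\Omega$ and $\alpha_1, \ldots, \alpha_n$ as in Lemma
\ref{lem:widths}, and let $\gamma_j \in \Gamma$ represent $\alpha_j$.
The union of the rational hyperplanes in $\R^n$ has measure zero, so for
almost every $\phi \in \Omega$ the widths $\ell_{\alpha_j}(\phi)$ are
linearly independent over $\Q$. By Lemma \ref{lem:growth},
$$ \lim_{\nu \to \infty} \frac{1}{t_\nu} \log |\tr \rho_{t_\nu^2\phi}(\gamma_j)|
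= \ell_{\alpha_j}(\phi), $$
and Lemma \ref{lem:criterion} gives density. Countably many such sets
$\Omega$ cover the differentials with simple zeros, which have full
measure in $Q(Y)$.
\end{proof}

Since one ray suffices, so does one short arc in the Bers slice:

\begin{cor}
For almost every $\phi \in Q(Y)$ and all sufficiently small $\epsilon >
0$, the arc $\{ \hol(s\phi) \mid 0 < s < \epsilon \}$ lies in $\B_Y$ and
is Zariski dense in $\X_\C(S)$.
\end{cor}

\begin{proof}
The arc lies in $\B_Y$ by the proof of Lemma \ref{lem:continuation}. If a
regular function $f$ vanishes on it, then the entire function $s \mapsto
f(\hol(s\phi))$ is identically zero, and $f = 0$ by Theorem
\ref{thm:rays}.
\end{proof}

\end{document}
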